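\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\renewcommand{\a}{\mathbf a}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The influence of the first term under optimal hypotheses on the local densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed that an arithmetic sequence is biased in the progressions $a\bmod q$, on average over $q\le x/M$, provided that its local densities satisfy an infinite family of regularity conditions. We replace this family by one estimate of Mertens type and obtain an asymptotic expansion whose error term has the best possible exponent. This determines exactly which rates in that estimate imply Fiorilli's formula. We also give a formula with a power saving in $M$ which requires no such estimate. Finally, given a zero-free half-plane for Dirichlet $L$-functions, we show that the bias of sums of two squares follows an arcsine law for $M$ up to a power of $x$.
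\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $a\ne0$ and a sequence $\A=\{\a(n)\}_{n\ge1}$ of non-negative numbers. One expects a proportion $g(q)$ of the sequence to lie in the class $a\bmod q$, where $g$ is built from the densities $h(d)/d$ of the multiples of $d$. Fiorilli \cite[Theorem 4.1]{F2} proved that the error in this prediction is biased, on average over $q\le x/M$, even when the term $n=a$ is deleted. The bias is measured by a quantity $\mu_k(a,M)$ proportional to $(\log M)^{1-k-\omega}$, where $k$ is the mean value of $h(p)$ and $\omega$ counts certain prime factors of $a$. Besides three hypotheses on the distribution of $\A$, his theorem requires bounds on $\sum_p(h(p)-k)(\log p)^np^{-1-it}$ for all $n\ge0$ and all real $t$.

We replace these bounds by the single condition
\begin{equation}\label{mertens}
\sum_{p>y}\frac{h(p)-k}{p}\ll(\log y)^{-A},
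\end{equation}
and we expand the bias in powers of $\log M$, with an error term whose exponent is optimal for every $k$, $\omega$ and $A>0$. It follows that \eqref{mertens} implies Fiorilli's asymptotic formula if and only if $A>A_0$, where
\begin{equation}\label{A0}
A_0:=\begin{cases}k+\omega-1&\text{if }2k+\omega<2,\\
\max\big(k+\omega-1,\frac{4k+2\omega-1}3\big)&\text{if }2k+\omega\ge2.\end{cases}
\end{equation}
When $A_0\le0$, convergence of the series is enough. Fiorilli's hypothesis implies \eqref{mertens} for every $A$, so in his setting we obtain an expansion to all orders.

The later work on this bias that we know of concerns particular sequences. Drappeau and Fiorilli \cite{DF} extended the result of \cite{F1} on primes to $M\le e^{c\sqrt{\log x}}$, and de la Bret\`eche and Fiorilli \cite{BF} treated friable integers. Closest to our analysis is the work of Granville and Koukoulopoulos \cite{GK} (see also \cite{BT}), who estimate sums of divisor-bounded multiplicative functions assuming $\sum_{p\le y}(f(p)-k)\log p\ll y(\log y)^{-A}$. Condition \eqref{mertens} is weaker. It allows $h$ to concentrate on primes with $p^{it}$ close to $-1$, which is the source of the second case in \eqref{A0}. We use divisor switching as in \cite{H,F2}, exponentials of measures as in \cite{DZ}, Gallagher's lemma \cite{G}, and an integral equation of the kind used in \cite{W,GK}.

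Section \ref{examples} contains two examples. The hypotheses and the general results are stated in Sections \ref{defs} and \ref{main}. The general results are proved in Section \ref{proofs}, and those on the examples in Section \ref{further}.

\section{Examples}\label{examples}

Implied constants may depend on $a$, on the sequence, on $\eps$ and on other fixed parameters. We write $V:=\log M$, take $M$ large, and let $o(\cdot)$ refer to $M\to\infty$. We put $\a(a):=0$ for $a<0$, and
\[
\A(x):=\sum_{n\le x}\a(n),\qquad\A(x;q,a):=\sum_{\substack{n\le x\\n\equiv a\bmod q}}\a(n).
\]

\subsection{Sequences with prescribed local densities}
Given numbers $0\le h(p)\le p/2$ with $h(p)\ll(\log p)^2$, define
\begin{equation}\label{model}
\a(n):=\prod_{p\le(\log n)^{3/2}}w_p(n),\qquad
w_p(n):=\begin{cases}h(p)&\text{if }p\mid n,\\ \frac{p-h(p)}{p-1}&\text{if }p\nmid n.\end{cases}
\end{equation}

\begin{theorem}\label{ex1}
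Let $k\ge0$ and suppose that $\sum_p(h(p)-k)/p$ converges. If $k\ge1$, suppose also that \eqref{mertens} holds for some $A>(4k-1)/3$. Then, for $M\le(\log x)^{1/4}$,
\[
\frac1{x/M}\sum_{q\le x/M}\Big(\A(x;q,1)-\a(1)-\frac{\A(x)}q\prod_{p\mid q}w_p(1)\Big)
=-\frac{V^{1-k}}{2\Gamma(2-k)}\prod_p\frac{1-h(p)/p}{(1-1/p)^k}+o(V^{1-k}).
\]
For each $k\ge1$ this fails for some $h$ satisfying \eqref{mertens} with $A=(4k-1)/3$.
\end{theorem}

\subsection{Sums of two squares}
Let $\a(n)$ be the indicator function of the sums of two squares, and let $a\equiv1\bmod4$. Theorem 2.3 of \cite{F2} covers dyadic ranges of $q$ and $M\le(\log x)^\lambda$ with $\lambda<1/5$. For the full sum, an approximation proportional to $\A(x)$ is too crude (see the remark ending Section \ref{further}). As in \cite{BF,FT}, we use instead
\[
\E(y;q):=\frac{\iota(q)}{\phi(q/(a,q))}\sum_{\substack{n\le y\\(n,q)=(a,q)}}\a(n),
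\]
where $\iota(q)=2$ if $4\mid q$ and $\iota(q)=1$ otherwise. Let $\omega$ be the number of $p^f\parallel a$ with $p\equiv3\bmod4$ and $f$ odd, and let $\Lambda_a$ be the product of $\frac{f+1}2\log p$ over these prime powers.

\begin{theorem}\label{ex2}
Suppose that for some $\Theta<1$ no Dirichlet $L$-function vanishes in $\Re s>\Theta$. Then there is $c>0$ such that, for $M=x^\vartheta\le x^c$,
\[
\frac1{x/M}\sum_{q\le x/M}\big(\A(x;q,a)-\a(a)-\E(x;q)\big)
=-\frac{2\Lambda_a}{\pi(\log x)^\omega}\frac{d^\omega}{d\vartheta^\omega}\arcsin\sqrt\vartheta
+O\Big(\frac{V^{-1/2-\omega}}{\sqrt{\log x}}\Big).
\]
In particular, if $a$ is a sum of two squares, the average is $-\frac2\pi\arcsin\sqrt\vartheta+O(\vartheta^{-1/2}/\log x)$.
\end{theorem}

\begin{rem}
The zero-free half-plane with $\Theta=7/8$ is the main theorem of the preprint \cite{O}. Nothing else in this paper depends on it. For $\omega=0$ and $\vartheta\to0$ the main term is asymptotic to $-\frac2\pi\sqrt\vartheta$. The arXiv version of \cite{F2} has a constant four times smaller, because it takes the density of the class $a\bmod2^e$, $e\ge2$, to be $2^{-1-e}$ rather than $2^{1-e}$.
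\end{rem}

\section{Definitions and Hypotheses}\label{defs}

\subsection{Arithmetic sequences}
As in \cite{F2}, let $h\ge0$ be multiplicative, with $h(p)<p$ and $h(d)\ll d^\eps$. The multiplicative function $g$ is given, for $p^f\parallel a$ with $f\ge0$, by
\begin{equation}\label{g}
g(p^e):=\frac{h(p^e)}{p^e}\quad(e\le f),\qquad g(p^e):=\frac{h(p^f)-h(p^{f+1})/p}{\phi(p^e)}\quad(e>f).
\end{equation}
Define $u$ by $qg(q)=\sum_{d\mid q}u(d)$, and put $U(s):=\sum_du(d)d^{-s}$. The Euler factors of $U$ are
\begin{equation}\label{Up}
U_p(s)=(1-p^{-s})\sum_{e=0}^f\frac{h(p^e)}{p^{es}}+\frac{h(p^f)-h(p^{f+1})/p}{1-1/p}\,p^{-(f+1)s}.
\end{equation}
For $p\nmid a$ this is $1+\frac{1-h(p)}{p-1}p^{-s}$, so $u(d)\ll d^{-1+\eps}$. Let $\omega$ be the number of primes with $U_p(0)=0$; this is $\omega_h(a)$ in \cite{F2}. These primes divide $a$, and they have $U_p'(0)>0$. We study
\[
\D(x,M):=\sum_{q\le x/M}\big(\A(x;q,a)-\a(a)-g(q)\A(x)\big).
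\]
We write $\A^*(x;q,a)$ for the part of $\A(x;q,a)$ with $n>|a|$.

\subsection{Hypotheses}
Fix $\delta>0$. Let $L=L(x)$ and $R=R(x)$ increase to infinity, with $L^{1+\delta}\le R\le\sqrt x$. Only the third hypothesis below is new.

\begin{hypothesis}\label{H1}
$\displaystyle\sum_{q\le2R}\max_{y\le x}|\A(y;q,a)-g(q)\A(y)|\ll\A(x)L^{-1-\delta}$.
\end{hypothesis}
Hypothesis \ref{H1}* is the same bound with the sum restricted to $q\le2L$.

\begin{hypothesis}\label{H2}
We have $\A(zx)/\A(x)=z+O(L^{-1-\delta})$ for $0\le z\le1$, and $\a(n)\ll\A(x)L^{-1-\delta}$ for $n\le x$.
\end{hypothesis}
In \cite{F2} this is stated for $z\ge1/L$, but it is applied with $z$ as small as $1/R$. If $L(\sqrt x)\gg L(x)^c$ for some $c>0$, as for powers of $x$ or of $\log x$, the restricted form implies ours with a smaller $\delta$. To see this, apply it at $x$ and at $x/L$ and use the monotonicity of $\A$.

\begin{hypothesis}\label{H3}
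For some $k\ge0$ and $A\ge0$, the series $\sum_p(h(p)-k)/p$ converges and \eqref{mertens} holds for $y\ge2$.
\end{hypothesis}
For $A=0$ only convergence is assumed. The case $t=0$ of \cite[Hypothesis 3.3]{F2} gives \eqref{mertens} for every $A$, by partial summation.

\begin{hypothesis}\label{H4}
$\displaystyle\sum_{q\le x/R}\big(\A^*(x;q,a)-g(q)\A(x)\big)\ll\A(x)L^{-1-\delta}$.
\end{hypothesis}

\subsection{The formula for the average}
Put $C_1:=U(1)$ and $C_2:=\gamma U(1)+U'(1)$, where $\gamma$ is Euler's constant. For $y,M>0$ define
\[
S(y):=\sum_{q\le y}g(q),\qquad E(y):=S(y)-C_1\log y-C_2,\qquad B(M):=-\int_0^ME(y)\,dy.
\]
Now assume Hypothesis \ref{H3}, and let $\alpha:=1-k-\omega$. For $j=0$ and for $0<j<A$, let $c_j$ be the coefficient of $s^j$ in the asymptotic expansion of $s^\alpha\zeta(s)U(s)/(1-s)$ as $s\to0^+$. These coefficients exist by \eqref{cj} below. By Abel's theorem,
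\[
c_0=-\frac12\prod_pU_p^*\,(1-1/p)^{1-k}\ne0,
\]
where $U_p^*$ is $U_p(0)$ if this is non-zero, and $U_p'(0)$ otherwise. Fiorilli's average is $\mu_k(a,M)=c_0V^\alpha/\Gamma(\alpha+1)$. For $A>0$ we put
\[
\M(V):=\sum_{0\le j<A}\frac{c_jV^{\alpha-j}}{\Gamma(\alpha+1-j)},\qquad
\theta:=\max\Big(\alpha-A,\ -A,\ k-1-\tfrac32\max(A-1,0)\Big).
\]

\section{Main result}\label{main}

\begin{theorem}\label{T1}
Assume Hypotheses \ref{H1}--\ref{H4} with $A>0$. For $M\le L(x)$ we have
\[
\D(x,M)=\frac{\A(x)}M\big(\M(V)+O(V^{\theta+\eps})\big).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $k\ge0$ and $A>0$, and let $a$ have exactly $\omega$ distinct prime factors. There is a sequence satisfying Hypotheses \ref{H1}--\ref{H4}, with these values of $k$, $A$ and $\omega$, for which the error term in Theorem \ref{T1} is not $o(V^\theta)$.
\end{theorem}

\begin{corollary}\label{C}
Fix $k$, $\omega$ and $A$, and define $A_0$ by \eqref{A0}. Consider the formula
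\[
\D(x,M)=\frac{\A(x)}M\big(\mu_k(a,M)+o(V^{1-k-\omega})\big)\qquad(M\le L(x)).
\]
If $A>0$, then Hypotheses \ref{H1}--\ref{H4} imply this formula if and only if $A>A_0$. If $A=0$, they imply it if and only if $A_0\le0$.
\end{corollary}

Hypothesis \ref{H3} can be dropped altogether if one accepts a less explicit main term.

\begin{theorem}\label{T3}
Let $M\le L(x)$. Under Hypotheses \ref{H1}, \ref{H2} and \ref{H4},
\begin{equation}\label{exact}
\D(x,M)=\frac{\A(x)}M\big(B(M)+O(M^{-\delta+\eps})\big).
\end{equation}
Under Hypotheses \ref{H1}* and \ref{H2} alone,
\[
\D(x,M)-\D(x,2M)=\frac{\A(x)}{2M}\big(2B(M)-B(2M)+O(M^{-\delta+\eps})\big).
\]
\end{theorem}

\begin{rem}
With Proposition \ref{P}, the last formula gives dyadic versions of Theorem \ref{T1} and of the positive assertions of Corollary \ref{C}. For the full sum, Hypothesis \ref{H4} is necessary. Indeed, \eqref{split} below shows that, given Hypotheses \ref{H1} and \ref{H2}, formula \eqref{exact} with $M=L$ implies Hypothesis \ref{H4} with any smaller $\delta$. We do not determine the error term in Theorem \ref{T1} more precisely than up to a factor $V^\eps$.
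\end{rem}

\section{Proof of the main result}\label{proofs}

\subsection{An estimate for the main sum}
Put $b(v):=B(e^v)$, and write $s=\sigma+it$.

\begin{proposition}\label{P}
Assume Hypothesis \ref{H3}. If $A>0$, then $b(V)=\M(V)+O(V^{\theta+\eps})$. If $A=0$ and $A_0\le0$, then $b(V)\sim\mu_k(a,M)$.
\end{proposition}

\subsubsection{The Dirichlet series}

\begin{lemma}\label{mellin}
For fixed $0<c<1$ we have $E(y)\ll y^{-c}$ for all $y>0$, and $b(v)\ll e^{cv}$ for all real $v$. For $0<\sigma<1$,
\[
\int_0^\infty E(y)y^{-s}dy=\frac{\zeta(s)U(s)}{s-1},\qquad\int_{\mathbb R}b(v)e^{-sv}dv=\frac{\zeta(s)U(s)}{s(1-s)}.
\]
\end{lemma}
\begin{proof}
Let $\Delta(y):=\sum_{m\le y}1/m-\log y-\gamma$, so that $\Delta(y)\ll y^{-c}$ for $y>0$. We have $E(y)=\sum_du(d)d^{-1}\Delta(y/d)$, which gives the bounds. For $\sigma>1$,
\[
\int_1^\infty\Delta(y)y^{-s}dy=\frac{\zeta(s)}{s-1}-\frac1{(s-1)^2}-\frac\gamma{s-1},
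\]
and this persists for $\sigma>0$. For $\sigma<1$ the integral over $(0,1)$ cancels the last two terms. Summing over $d$ gives the first identity, and Fubini's theorem gives the second.
\end{proof}

For a measure $\xi$ on $\mathbb R$, write $\wh\xi(s):=\int e^{-sv}d\xi(v)$. On $[0,\infty)$ define
\[
\nu:=\sum_p\frac{h(p)}p\delta_{\log p},\qquad d\lambda:=\frac{1-e^{-v}}v\,dv,\qquad\rho:=\nu-k\lambda.
\]
Hypothesis \ref{H3} and the prime number theorem show that $r_0:=\int_0^\infty d\rho$ converges, and that for $v\ge1$
\begin{equation}\label{rho}
\nu([0,v])=k\log v+O(1),\qquad\rho(I)\ll v^{-A}\quad\text{for intervals }I\subset[v,\infty).
\end{equation}
Hence $r_n:=\int_0^\infty v^nd\rho$ converges for $n<A$. Since $\wh\lambda(s)=\log(1+1/s)$,
\[
F(s):=e^{-\wh\nu(s)}=\Big(\frac s{1+s}\Big)^ke^{-\wh\rho(s)}.
\]
We have $U(s)=\zeta(1+s)F(s)P(s)$, where
\[
P(s):=\prod_pU_p(s)(1-p^{-1-s})\exp\big(h(p)p^{-1-s}\big).
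\]
For $\sigma\ge-1/4$ the factors are $1+O(p^{-3/2+\eps})$. So $P$ is holomorphic and bounded there, and it vanishes to order $\omega$ at $0$. By Lemma \ref{mellin},
\begin{equation}\label{inv}
b(v)=\frac1{2\pi i}\int_{(\sigma)}\Psi(s)F(s)e^{sv}ds\quad(0<\sigma<1),\qquad\Psi(s):=\frac{\zeta(s)\zeta(1+s)P(s)}{s(1-s)}.
\end{equation}
The convexity bound gives, for fixed $0<\eta\le1/10$,
\begin{equation}\label{convex}
\Psi(s)\ll|t|^{-3/2+2\eta}\qquad(|\sigma|\le\eta,\ |t|\ge1).
\end{equation}
The only possible pole of $\Psi$ in this strip is at $0$. We write its polar part as $\psi_2s^{-2}+\psi_1s^{-1}$, so that $\psi_2=0$ if $\omega\ge1$, and $\psi_1=0$ if $\omega\ge2$. By Abel's theorem $\wh\rho^{\,(n)}(0^+)=(-1)^nr_n$. Therefore the $c_j$ are the first Taylor coefficients of
\begin{equation}\label{cj}
s^{2-\omega}\Psi(s)(1+s)^{-k}\exp\Big(-r_0-\sum_{0<n<A}r_n\frac{(-s)^n}{n!}\Big).
\end{equation}

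We will use the submultiplicative norm $\|\wh\xi\,\|:=\int_{\mathbb R}e^{-v/V}d|\xi|(v)$. Expanding in powers of $y/(s+y)$, which has norm $y/(y+1/V)$, we find for fixed real $z$ that
\begin{equation}\label{binom}
\Big\|\Big(\frac s{s+y}\Big)^z\Big\|\ll1\quad(z\ge0,\ y>0),\qquad\Big\|\Big(\frac s{s+1}\Big)^z\Big\|\ll V^{-z}\quad(z<0).
\end{equation}

\subsubsection{The case $A>1$}
We introduce $\rho$ one dyadic piece at a time. Let $\rho_0$ and $\rho_j$ ($j\ge1$) be its restrictions to $[0,1]$ and $(2^{j-1},2^j]$. By \eqref{rho}, $\rho_j$ has bounded total variation, and $\rho_j(I)\ll2^{-jA}$ for all intervals $I$. Put $H_{-1}:=1$ and
\[
H_j:=\exp\Big(-\sum_{i\le j}\wh\rho_i\Big),\qquad F_j:=\Big(\frac s{1+s}\Big)^kH_j.
\]
The power series of $G_j:=(e^{-\wh\rho_j}-1)/\wh\rho_j$ shows that
\begin{equation}\label{tel}
H_j-H_{j-1}=H_{j-1}\wh\rho_jG_j,\qquad\|G_j\|\ll1.
\end{equation}
We also have
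\begin{equation}\label{Fj}
\|H_j\|\ll2^{2kj},\qquad\|F_j\|\ll2^{kj}.
\end{equation}
The first bound is immediate from \eqref{rho}. For the second, let $Y=2^j$ and write
\[
F_j=\Big(\frac s{s+1/Y}\Big)^k\exp\Big(k\wh\xi(s)-\int_{[0,Y]}e^{-sv}d\nu\Big).
\]
Here $\xi$ has density $(1-e^{-v/Y})/v$ on $[0,Y]$ and $(e^{-v}-e^{-v/Y})/v$ on $(Y,\infty)$, so its total variation is bounded. The claim follows from \eqref{rho} and \eqref{binom}.

\begin{lemma}\label{L1}
Fix $0<\eta\le1/10$. Let $T\ge1$ and $V\ge2/\eta$, and put $\Psi_T(s):=\Psi(s)e^{s^2/T^2}$. For $j\ge0$,
\[
\|s\Psi_TF_j\|\ll V^{\max(\alpha,0)}+T^{3\eta}(j+1)\big(1+2^{j(k-(A-1)/2)}\big).
\]
\end{lemma}
\begin{proof}
Fix an integer $m\ge4k/(A-1)$, and write
\[
s\Psi_T(s)=\frac{\psi_2}{s(1+s)^{m+1}}+\kappa(s).
\]
In $|\sigma|\le\eta$ the function $\kappa$ is holomorphic, and $\kappa(s)\ll T^{3\eta}(1+|t|)^{-1/2-\eta}$ by \eqref{convex}.

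For a finite measure $\xi$ and $X\ge1$, Plancherel's theorem gives Gallagher's inequality
\[
\int_{-X}^X|\wh\xi(it)|^2dt\ll X^2\int_{\mathbb R}\big|\xi((v,v+1/X])\big|^2dv\le X\,|\xi|(\mathbb R)\sup_I|\xi(I)|.
\]
Apply this to $d\xi=e^{-\sigma v}d\rho_j$, with $\sigma=\eta$ or $\sigma=-\eta2^{-j}$. The weight is monotone and bounded on the support of $\rho_j$, so the right hand side is $O(X2^{-jA})$. Summing over dyadic $X$, we obtain on both lines
\[
\int_{\mathbb R}|\kappa(s)\wh\rho_j(s)|^2dt\ll T^{6\eta}2^{-jA}.
\]
By the Paley--Wiener theorem, $\kappa\wh\rho_j$ is the transform of a function $f$ with
\[
\int_{\mathbb R}|f(v)|^2\big(e^{-2\eta v}+e^{2\eta2^{-j}v}\big)dv\ll T^{6\eta}2^{-jA}.
\]
The Cauchy--Schwarz inequality, applied separately on $v<0$ and $v>0$, gives $\|\kappa\wh\rho_j\|\ll T^{3\eta}2^{-j(A-1)/2}$. In the same way $\|\kappa\|\ll T^{3\eta}$. By \eqref{tel} and \eqref{Fj},
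\[
\|\kappa F_j\|\ll\|\kappa\|+\sum_{i\le j}\|\kappa\wh\rho_i\|\,\|F_{i-1}\|\ll T^{3\eta}\sum_{i\le j}2^{i(k-(A-1)/2)},
\]
which is acceptable.

The polar term occurs only if $\omega=0$. The function $\wh\rho_j/(1+s)$ is the transform of $v\mapsto\int_{[0,v]}e^{w-v}d\rho_j(w)$, which is $\ll2^{-jA}\min(1,e^{2^j-v})$ for $v\ge0$. Its norm is therefore $O(2^{j(1-A)})$, and \eqref{tel} gives, for $n\ge1$,
\[
\|H_j(1+s)^{-n}\|\ll1+\sum_{i\le j}2^{i(1-A)}\|H_{i-1}(1+s)^{1-n}\|.
\]
By induction on $n$, starting from \eqref{Fj}, this is $\ll2^{j\max(0,\,2k-n(A-1)/2)}$. It is thus bounded for $n=m$. Finally,
\[
\frac{F_j}{s(1+s)^{m+1}}=\Big(\frac s{1+s}\Big)^{k-1}\frac1{(1+s)^2}\cdot\frac{H_j}{(1+s)^m},
\]
which has norm $O(1+V^{1-k})$ by \eqref{binom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P} for $A>1$]
Take $\sigma=1/V$ in \eqref{inv}. On this line $F\ll V^k$ and $1-e^{s^2/T^2}\ll\min(1,|s|/T)$. So replacing $\Psi$ by $\Psi_T$ costs $O(V^{k+2}T^{-1/4})$, which is $O(V^{-A})$ for $T=V^C$ with $C$ large. Choose $\eta$ so that $T^{3\eta}\le V^\eps$, and put
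\[
b_j:=\frac1{2\pi i}\int_{(1/V)}\Psi_T(s)F_j(s)e^{sV}ds.
\]
Since $F_j\to F$ uniformly on the line, $b(V)=\lim b_j+O(V^{-A})$.

For $j\ge1$, the function $\wh\rho_j(s)/s$ is the transform of $v\mapsto\rho_j([0,v])$, which is $O(2^{-jA})$ and vanishes for $v\le2^{j-1}$. By \eqref{tel}, $b_j-b_{j-1}$ is the value at $V$ of its convolution with the function whose transform is $s\Psi_TF_{j-1}G_j$. Hence
\[
b_j-b_{j-1}\ll2^{-jA}e^{-2^{j-1}/V}\|s\Psi_TF_{j-1}\|.
\]
Choose $Y=2^J\asymp V^{1-\eps}$ and sum over $j>J$. Since $k-\frac{A-1}2-A=k-1-\frac32(A-1)$, Lemma \ref{L1} gives $b(V)=b_J+O(V^{\theta+O(\eps)})$.

The function $H_J$ is entire, and $H_J\ll Y^{O(1)}$ for $\sigma\ge-1/Y$. We move the line defining $b_J$ to $\sigma=-1/Y$, keeping a Hankel loop of radius $1/V$ around $[-1/Y,0]$. The vertical parts contribute $O(V^{O(1)}e^{-V/Y})$. By \eqref{rho}, the moment $\int_{[0,Y]}v^nd\rho$ equals $r_n+O(Y^{n-A})$ for $n<A$, and it is $O(Y^{n-A}\log Y)$ uniformly for $n\ge A$. On the loop we therefore have, by \eqref{cj},
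\[
\Psi_T(s)F_J(s)=s^{-\alpha-1}\Big(\sum_{j<A}c_js^j+O(Y^{-A}\log Y)\Big).
\]
Hankel's formula gives $b_J=\M(V)+O(V^\alpha Y^{-A}\log Y)$, as required.
\end{proof}

\subsubsection{The case $A\le1$}
The result for $A=1$ follows from that for $A=1-\eps$, so assume $0\le A<1$. By \eqref{rho} and the convergence of $r_0$,
\begin{equation}\label{R1}
\sup_{v\le V}\Big|\int_{[0,v]}w\,d\rho(w)\Big|\quad\text{is}\quad O(V^{1-A})\quad\text{and}\quad o(V).
\end{equation}

\begin{lemma}\label{gron}
Let $\tau>\max(k-1,-A)$, and let $f\ge0$ be locally bounded on $[0,\infty)$. If
\[
Vf(V)\le\int_{[0,V]}f(V-v)\,v\,d\nu(v)+O(V^{1+\tau})\qquad(V\ge1),
\]
then $f(V)\ll V^\tau$. If $\tau>0$, the same holds with $o$ in place of $O$ and $\ll$.
\end{lemma}
\begin{proof}
By \eqref{R1} and partial integration,
\[
\int_{[0,V]}(1+V-v)^\tau v\,d\nu(v)=\Big(\frac k{1+\tau}+o(1)\Big)V^{1+\tau}.
\]
Fix $\beta$ with $k/(1+\tau)<\beta<1$, and let $f_1(v):=f(v)(1+v)^{-\tau}$. For large $V$ we get $f_1(V)\le\beta\sup_{v\le V}f_1(v)+O(1)$, so $f_1$ is bounded. For the second assertion let $\ell:=\limsup f_1$. Then $f(v)\le(\ell+\eps)(1+v)^\tau+O_\eps(1)$, and the constant contributes $O(V)=o(V^{1+\tau})$ to the integral. Thus $\ell\le\beta\ell$, and $\ell=0$.
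\end{proof}

\begin{proof}[Proof of Proposition \ref{P} for $0\le A<1$]
Let $N$ and $N^+$ be the measures with transforms $F$ and $e^{\wh\nu}$. Then $|N|\le N^+$, $N^+([0,V])\ll V^k$ and $vN^+=(v\nu)*N^+$. So Lemma \ref{gron} applies to $N^+((V-1,V])$, and gives
\begin{equation}\label{local}
|N|((V-1,V])\ll V^{\max(k-1,-A)+\eps}.
\end{equation}
Shifting the contour to $\sigma=\pm1/10$ shows that $\Psi$ is the transform of a function of the form $(\psi_2v+\psi_1)1_{v\ge0}+O(e^{-|v|/10})$. For $m\ge1$, let $N_m$ be the right-continuous function with transform $F(s)s^{-m}$. Then
\begin{equation}\label{bN}
b(V)=\psi_2N_2(V)+\psi_1N_1(V)+O\Big(\int e^{-|V-v|/10}d|N|(v)\Big).
\end{equation}
Let $\wt N_m$ be the function with transform $e^{-r_0}(s/(1+s))^ks^{-m}$, and put $D_m:=N_m-\wt N_m$. Hankel's formula gives
\begin{equation}\label{Nt}
\wt N_m(V)=\frac{e^{-r_0}V^{m-1-k}}{\Gamma(m-k)}+O(V^{m-2-k}).
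\end{equation}
We claim that
\begin{equation}\label{Dm}
D_m(V)\ll V^{\theta_m+\eps},\qquad\theta_m:=\max(k-1,\,-A,\,m-1-k-A).
\end{equation}

On the line $\sigma=1/V$, partial integration gives $\wh\rho(s)-r_0\ll|s|V^{1-A}$. Splitting $\wh\rho(s)$ at $v=\max(1,1/|s|)$, and integrating by parts below this point when $|s|\le1$, we also get $|\wh\rho(s)|\le2k\log(V|s|)+O(1)$. Hence
\[
e^{-\wh\rho(s)}-e^{-r_0}\ll V^{-A}(V|s|)^{2k+1}.
\]
For $m>3k+2$, Laplace inversion now gives $D_m(V)\ll V^{m-1-k-A}$.

To descend from $m+1$ to $m$, differentiate the transforms. This yields
\[
VD_m(V)=mD_{m+1}(V)-\int_{[0,V]}D_m(V-v)\,v\,d\nu(v)-\int_{[0,V]}\wt N_m(V-v)\,v\,d\rho(v).
\]
By \eqref{binom}, the total variation of $\wt N_m$ on $(-\infty,V]$ is $O(1+V^{m-1-k})$. So the last integral is $O(V^{1+\theta_m})$ by \eqref{R1}. As $\theta_{m+1}\le\theta_m+1$, Lemma \ref{gron} proves \eqref{Dm}.

Suppose that $A>0$. We insert \eqref{local}, \eqref{Nt} and \eqref{Dm} in \eqref{bN}. If $\omega=0$, then $\theta=\theta_2$ and $c_0=\psi_2e^{-r_0}$. If $\omega=1$, then $\theta=\theta_1$ and $c_0=\psi_1e^{-r_0}$. If $\omega\ge2$, only the error term in \eqref{bN} remains, and $\M(V)\ll V^{-1}$. The result follows in each case.

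Suppose that $A=0$ and $A_0\le0$. Then either $\omega=0$ and $k<1$, or $\omega=1$ and $k=0$. In the first case, $\wh\rho(s)-r_0=o(|s|V)$ uniformly on $\sigma=1/V$. The descent above, with the second assertion of Lemma \ref{gron}, gives $D_m(V)=o(V^{m-1-k})$ for all $m\ge2$. The other terms in \eqref{bN} are $O(V^\eps)$, so $b(V)\sim\psi_2\wt N_2(V)$. In the second case $N$ is a finite measure, and \eqref{bN} gives $b(V)\to\psi_1e^{-r_0}=c_0$.
\end{proof}

\subsection{Optimality of the exponent}
In this subsection $p_0$ is large in terms of $a$, $k$ and $A$. All functions $h$ will satisfy
\begin{equation}\label{class}
h(p^e)=h(p),\qquad h(p)=0\quad(p\le p_0),\qquad0\le h(p)\ll_{k,A}(\log p)^2.
\end{equation}
Then $\omega$ is the number of distinct prime factors of $a$. We give two constructions.

\begin{lemma}\label{spike}
For $k\ge0$ and $A>0$, some $h$ satisfying \eqref{class} and Hypothesis \ref{H3} has $b(V)-\M(V)\ne o(V^{\max(\alpha,0)-A})$.
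\end{lemma}
\begin{proof}
Start from $h(p)=k$ for $p>p_0$. By a \emph{spike at $V$} we mean adding the same constant $\xi\asymp V^{2-A}$ to $h(p)$ for $V<\log p\le V+1/V$, where $\sum\xi/p=V^{-A}$. Any lacunary family of spikes is compatible with Hypothesis \ref{H3}.

Suppose that $h$ has finitely many spikes. Add one at $V$, mark the new quantities with a tilde, and let $V\to\infty$. On $\sigma=1/10$ we have $\wt U/U=1-\sum\xi p^{-1-s}+O(e^{-V/5})$. By \eqref{inv},
\[
\wt b(W)-b(W)=-\sum\frac\xi p\,b(W-\log p)+O\big(e^{(W-2V)/10}\big).
\]
For $W=V+w$ with $w$ fixed, this is $-V^{-A}(b(w)+o(1))$. For $W\le\tau V$ with $\tau<1$ fixed, it is exponentially small in $V$, by Lemma \ref{mellin}.

Next, $\wt r_n-r_n\sim V^{n-A}$, while $P$ changes by an exponentially small amount near $0$. So \eqref{cj} gives $\wt c_j-c_j\sim-c_0(-1)^jV^{j-A}/j!$ for $j<A$. Uniformly for $\tau$ in compact subsets of $(0,\infty)$, it follows that
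\[
\wt\M(\tau V)-\M(\tau V)=-c_0V^{\alpha-A}\Big(\sum_{j<A}\frac{(-1)^j\tau^{\alpha-j}}{j!\,\Gamma(\alpha+1-j)}+o(1)\Big).
\]

If $\alpha\ge0$, fix $\tau\in(0,1)$ for which the last sum is non-zero, and take $W=\tau V$. If $\alpha<0$, fix $w$ such that $b(w)\ne0$ for the initial $h$, and take $W=V+w$. In either case, one of $h$ and $\wt h$ has $|b(W)-\M(W)|\gg W^{\max(\alpha,0)-A}$. Keep that one and repeat.

The changes in the $c_j$, and in $b$ at any fixed point, tend to $0$ as $V\to\infty$. So if the successive $V$ grow fast enough, then $|c_0|$ and (for $\alpha<0$) $|b(w)|$ stay above half their initial values, and all the lower bounds hold for the limit function with a common constant.
\end{proof}

\begin{lemma}\label{res}
For $k>0$ and $A\ge1$, some $h$ satisfying \eqref{class} and Hypothesis \ref{H3} has $b(V)-\M(V)\ne o(V^{\theta'})$, where $\theta':=k-1-\frac32(A-1)$.
\end{lemma}
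\begin{proof}
Fix an integer $m\ge0$ with $m+1+\theta'>0$, and suppose that $b(V)-\M(V)=o(V^{\theta'})$. We have $(\Psi F)^{(m)}(s)=\int(-v)^mb(v)e^{-sv}dv$. The range $v\le1$ contributes $O(1)$ by Lemma \ref{mellin}. For $t\ge1$, so does $\M(v)$ in the range $v>1$, by repeated partial integration. Hence
\begin{equation}\label{abel}
(\Psi F)^{(m)}(\sigma+it)=o(\sigma^{-m-1-\theta'})\qquad(\sigma\to0^+),
\end{equation}
uniformly for $t\ge1$. We construct $h$ violating \eqref{abel}.

\textbf{Blocks.} Partition $(\log p_0,\infty)$ into consecutive blocks $I=(v,v+v^{1-A}]$. The number $n_I$ of primes $p\equiv1\bmod4$ with $\log p\in I$ is $\asymp e^vv^{-A}$. Say that $t$ \emph{suits} $I$ if at least $n_I/v^2$ of them satisfy $|p^{it}+1|<1/v$. In that case we may \emph{tune} $h$ to $t$ on $I$: we make $h$ constant on these primes and zero on the other primes of the block, with $\sum_{\log p\in I}(h(p)-k)/p=0$. If every block is tuned to some $t$, then \eqref{class} and Hypothesis \ref{H3} hold.

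If $tv^{1-A}\ge4\pi$ and $v\ge(\log t)^3$, then $t$ suits $I$. Indeed, the condition $|e^{itw}+1|<1/v$ holds on $\gg tv^{1-A}$ disjoint subintervals of $I$ of length $1/(tv)$. By the prime number theorem modulo $4$ with the classical error term, each supplies $\gg e^v/(tv^2)$ primes.

For $A=1$, fix $t\in[13,14]$ with $p^{2it}\ne1$ for all $p\mid2a$, and tune every block to $t$.

\textbf{Choice of frequencies for $A>1$.} We proceed in stages. Suppose that $h$ is defined for $p\le y_0$, where $\log y_0$ is a block endpoint. Let $T$ be large, and let $V$ be the last endpoint with $TV^{1-A}\ge4\pi$. We claim that some $t\in[T,2T]$ has the following properties, with a constant in (iii) independent of the stage:
\begin{enumerate}
\item[(i)] $|p^{it}-i|<1/p$ for $p\le p_0$, and $|p^{it}+\chi_4(p)|<1/p$ for $p_0<p\le y_0$, where $\chi_4$ is the non-principal character modulo $4$;
\item[(ii)] $t$ suits every block in $(\log y_0,V]$;
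\item[(iii)] $|\zeta(1+it)|\gg1$.
\end{enumerate}

We follow Bohr's method (see \cite[Chapter XI]{T}). The function $\varphi(z):=\max(0,1-v|z-\pi|)$ on $\mathbb R/2\pi\mathbb Z$ has mean $1/(2\pi v)$, and its Fourier coefficients have absolute values summing to $1$. If $t$ does not suit $I$, then the sum of $\varphi(t\log p)$ over the $n_I$ primes differs from $n_I/(2\pi v)$ by $\gg n_I/v$. By Minkowski's inequality and the mean value theorem for Dirichlet polynomials, the proportion of such $t\in[T,2T]$ is
\begin{equation}\label{bad}
\ll\frac{v^2}{n_I}\Big(1+\frac{e^v}T\Big)\ll v^{A+2}\Big(e^{-v}+\frac1T\Big).
\end{equation}
If the $p^{it}$ are replaced by independent uniform random variables on the unit circle, the same bound holds without the term $1/T$.

Let $\varrho>0$ be the probability of (i) in this model, and let $\log y_1>\log y_0$ be a block endpoint. Since $p_0$ is large, with probability at least $1/2$ all blocks in $(\log y_0,\log y_1]$ are suited and $|\sum_{y_0<p\le y_1}p^{-1-it}|<1$. This event is independent of (i), and both are open conditions. By the Kronecker--Weyl theorem they hold together for a proportion at least $\varrho/2-o(1)$ of $t\in[T,2T]$, as $T\to\infty$. For these $t$ we have $|\prod_{p\le y_1}(1-p^{-1-it})|\asymp1$, because $\sum\chi_4(p)/p$ converges.

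By \eqref{bad}, the later blocks with $v\le(\log2T)^3$ exclude a proportion $O(y_1^{-1/2})+o(1)$. The remaining blocks up to $V$ are always suited. Lastly, the mean square of $\zeta(1+it)\prod_{p\le y_1}(1-p^{-1-it})-1$ over $[T,2T]$ is $O(1/y_1)+o(1)$. Taking $y_1$ large in terms of $\varrho$, and then $T$ large, proves the claim. We tune the blocks in $(\log y_0,V]$ to $t$ and pass to the next stage.

\textbf{The contradiction.} For $A>1$, take the pair $t,V$ of a late stage and put $\sigma=C/V$, where $C$ is a large constant. Then $t\asymp\sigma^{1-A}$. For $A=1$, take $V=\infty$ and $\sigma$ small. In both cases $p^{it}=-1+O(1/\log p)$ whenever $h(p)\ne0$ and $\log p\le V$. Hence, for $j\ge0$,
\[
(-1)^j(\log F)^{(j)}(s)=\int v^je^{-\sigma v}d\nu+O\Big(\int v^{j-1}e^{-\sigma v}d\nu+\int_{v>V}v^je^{-\sigma v}d\nu\Big).
\]
For $j=0$ this is $k\log(1/\sigma)+O(1)$. For $1\le j\le m$ it is $k(j-1)!\,\sigma^{-j}(1+O(e^{-C/2})+o(1))$. These are approximately the logarithmic derivatives of $\sigma^{-k}$, so $|F^{(j)}(s)|\asymp\sigma^{-k-j}$ for $0\le j\le m$.

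By (i), or by the choice of $t$ when $A=1$, we have $|P(it)|\gg1$. The functional equation gives $|\zeta(it)|\asymp t^{1/2}|\zeta(1+it)|$, and so $|\Psi(it)|\gg t^{-3/2}$. By \eqref{convex} and Cauchy's formula, $\Psi^{(j)}\ll t^{-3/2+\eps}$ on the segment from $it$ to $s$. Since $\sigma t^\eps\to0$, we get $|\Psi(s)|\gg t^{-3/2}$, and the term $\Psi F^{(m)}$ dominates in Leibniz's formula. Thus
\[
|(\Psi F)^{(m)}(s)|\gg t^{-3/2}\sigma^{-k-m}\asymp\sigma^{-m-1-\theta'},
\]
contrary to \eqref{abel}.
\end{proof}

It remains to realize these functions $h$ by actual sequences.

\begin{lemma}\label{real}
For any fixed $a\ne0$, the sequence \eqref{model} satisfies Hypotheses \ref{H1}, \ref{H2} and \ref{H4}, with $h(p^e)=h(p)$, $L=(\log x)^{1/4}$, $R=\sqrt x$ and $\delta=1/2$. Moreover $\A(x)=x+O(x^{2/5+\eps})$.
\end{lemma}
\begin{proof}
Fix $z\le(\log x)^{3/2}$. Write $w_p(n)=w_p(1)(1+\lambda_p1_{p\mid n})$, where $\lambda_p\ll(\log p)^2$, and expand $\prod_{p\le z}w_p(n)$ as a sum over $d\mid n$. In an interval $I\subset[0,x]$, the number of multiples of $d$ in the class $a\bmod q$ differs from its expected value by $O(\min(1,x/d))=O((x/d)^{2/5})$. Also
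\[
\prod_{p\le z}w_p(1)\big(1+|\lambda_p|p^{-2/5}\big)\ll x^\eps,
\]
since $z^{3/5}\le(\log x)^{9/10}$. As each $w_p$ has mean $1$, we obtain
\[
\sum_{\substack{n\in I\\n\equiv a\bmod q}}\prod_{p\le z}w_p(n)=|I|\,g^{(z)}(q)+O(x^{2/5+\eps}),\qquad g^{(z)}(q):=\frac1q\prod_{\substack{p\mid q\\p\le z}}w_p(a).
\]
By \eqref{g} we have $g=g^{(\infty)}$, and therefore
\[
\sum_{q\le x}|g^{(z)}(q)-g(q)|\ll\log x\sum_{d>z}\frac{|u(d)|}d\ll(1+z)^{-1+\eps}\log x.
\]
Split $[0,x]$ into $O((\log x)^{3/2})$ intervals on which the set of primes in \eqref{model} is constant. For $n\ge\sqrt x$ we have $z\gg(\log x)^{3/2}$. Hence $\A(y)=y+O(x^{2/5+\eps})$ for $y\le x$, and
\[
\sum_{q\le2\sqrt x}\max_{y\le x}|\A(y;q,a)-g(q)y|\ll x(\log x)^{-1/2+\eps}.
\]
The three hypotheses follow.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\Xi:=\A(x)L^{-1-\delta+\eps}$, so that $\Xi\gg1$ by Hypothesis \ref{H2}. Replacing $\A(x;q,a)-\a(a)$ by $\A^*(x;q,a)$ changes $\D(x,M)$ by $O(1)$. For $Z\in\{M,2M,R\}$ let
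\[
\T(Z):=\sum_{q>x/Z}\A^*(x;q,a).
\]
Write $n=a+qr$ and sum over $r$ first. The terms with $r>Z$ have $n>x-|a|$, and there are $O(1)$ of them. With $y_r:=\min(x,a+rx/Z)$, we get
\begin{equation}\label{switch}
\T(Z)=\sum_{r\le Z}\big(\A(x;r,a)-\A(y_r;r,a)\big)+O\Big(\max_{n\le x}\a(n)\Big).
\end{equation}
By Hypotheses \ref{H1} and \ref{H2}, this is $\sum_{r\le Z}g(r)(\A(x)-\A(y_r))+O(\Xi)$. Hypothesis \ref{H1}* suffices here if $Z\le2L$.

Hypothesis \ref{H2} gives $\A(y/2)\le2^{-1/2}\A(y)$ for large $y$. Iterating, we get $\A(y_r)\ll(r/Z)^{1/2}\A(x)$. Thus
\[
\frac{\A(y_r)}{\A(x)}-\frac rZ\ll\min\big(L^{-1-\delta},(r/Z)^{1/2}\big)\ll L^{-1-\delta+\eps}(r/Z)^{\eps'}
\]
for some $\eps'>0$. Since $\sum|u(d)|/d<\infty$, we have $\sum_{r\le y}r|g(r)|\ll y$, and so $\sum_{r\le Z}|g(r)|(r/Z)^{\eps'}\ll1$. Consequently
\[
\T(Z)=\frac{\A(x)}Z\int_0^ZS(y)\,dy+O(\Xi)=\A(x)\Big(C_1\log Z-C_1+C_2-\frac{B(Z)}Z\Big)+O(\Xi).
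\]
By Lemma \ref{mellin}, $\A(x)S(x/Z)=\A(x)(C_1\log(x/Z)+C_2)+O(\Xi)$. On adding these two estimates, $\log Z$ cancels. Hence, for $Z\in\{2M,R\}$,
\begin{equation}\label{split}
\begin{split}
\D(x,M)-\D(x,Z)&=\T(Z)-\T(M)+\A(x)\big(S(x/Z)-S(x/M)\big)+O(1)\\
&=\A(x)\Big(\frac{B(M)}M-\frac{B(Z)}Z\Big)+O(\Xi).
\end{split}
\end{equation}
Taking $Z=2M$ gives the dyadic formula. Taking $Z=R$ gives \eqref{exact}, since $B(R)\ll R^\eps$ and $\D(x,R)\ll\Xi$ by Hypothesis \ref{H4}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}, and of Corollary \ref{C}]
Theorem \ref{T1} follows from \eqref{exact} and Proposition \ref{P}.

For Theorem \ref{T2}, use Lemma \ref{spike} if $\theta=\max(\alpha,0)-A$. Otherwise $k>0$, and we use Lemma \ref{res} with $\max(A,1)$ in place of $A$. This does not change $\M$. Lemma \ref{real} and \eqref{exact} transfer the lower bound from $b$ to $\D$.

For $A>0$, the inequality $\theta<\alpha$ is equivalent to $A>A_0$. Since $\M(V)=\mu_k(a,M)+O(V^{\alpha-1})$, the corollary follows from Theorems \ref{T1} and \ref{T2}. For $A=0$, use \eqref{exact} and Proposition \ref{P} if $A_0\le0$, and use the counterexample with exponent $A_0$ if $A_0>0$.
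\end{proof}

\section{Further Proofs}\label{further}

\begin{proof}[Proof of Theorem \ref{ex1}]
Here $a=1$ and $\omega=0$. So $A_0<0$ for $k<1$, and $A_0=(4k-1)/3$ for $k\ge1$. Apply Lemma \ref{real} and Corollary \ref{C}, whose counterexamples are of the form \eqref{model}.
\end{proof}

For Theorem \ref{ex2} we need the following case of \cite[Proposition 2.1]{DT}, where $\a$ is the indicator function of the sums of two squares and $\tau$ is the divisor function. There are $\delta_0,C>0$ such that, for $|a|,K\le y^{\delta_0}$ and any interval $I\subset[y/2,y]$,
\begin{equation}\label{DT}
\sum_{n\in I}\a(n)\Bigg(\tau(n-a)-2\sum_{\substack{q\le\sqrt{n-a}\\(n,q)=d}}\frac1{\phi(q/d)}\sum_{\substack{\chi\bmod q/d\\\operatorname{cond}\chi\le K}}\chi\Big(\frac ad\Big)\overline\chi\Big(\frac nd\Big)\Bigg)\ll\frac{y(\log y)^C}{K^{1/3}},
\end{equation}
where $d=(a,q)$.

\begin{proof}[Proof of Theorem \ref{ex2}]
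We may assume that $\Theta\ge3/4$ and $c\le1/2$. Put $Q:=x/M$ and $X:=\log x$, and let $\Sigma$ denote the sum over $q$ in the statement.

\textbf{Reduction to main terms.} By Littlewood's argument (see \cite[Theorem 14.2]{T}), the zero-free half-plane gives $L(s,\chi)^{\pm1}\ll(q(2+|t|))^\eps$ for $\chi\bmod q$ and $\sigma\ge\Theta+\eps$, away from a pole.

Let $d\mid a$. The series $\sum_m\a(dm)\chi(m)m^{-s}$ is $(L(s,\chi)L(s,\chi\chi_4))^{1/2}$ times a function which is holomorphic and bounded for $\sigma\ge3/4$. If $q\le x$ and the conductor of $\chi$ does not divide $4$, Perron's formula shows that the partial sums up to any $y\le x$ are $O(x^{\Theta+\eps})$. The characters of conductor dividing $4$ produce exactly $\E$, since odd sums of two squares are $1\bmod4$. Hence $\A(y;q,a)=\E(y;q)+O(x^{\Theta+\eps})$ for $q,y\le x$.

Apply \eqref{DT} on dyadic intervals in $(\sqrt x,x]$, with $K$ a small power of $x$. For each $q$ at most $K^2$ characters occur. So, for some $c_1>0$,
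\[
\sum_{|a|<n\le x}\a(n)\tau(n-a)=2\sum_{q\le\sqrt x}\big(\E(x;q)-\E(q^2;q)\big)+O(x^{1-c_1}).
\]
The left hand side is $\sum_{q\le Q}\A^*(x;q,a)+\T(M)$. By \eqref{switch}, if $c$ is small, then
\begin{equation}\label{Sigma}
\Sigma=2\sum_{q\le\sqrt x}\big(\E(x;q)-\E(q^2;q)\big)-\sum_{r\le M}\big(\E(x;r)-\E(rQ;r)\big)-\sum_{q\le Q}\E(x;q)+O(x^{1-c_1}),
\end{equation}
after reducing $c_1$ if necessary.

\textbf{A family of local densities.} Let $\ell(m)$ be the least multiple of $m$ which is a sum of two squares, and put
\[
\F(s):=\sum_n\frac{\a(n)}{n^s}=\prod_p\big(1-\ell(p)^{-s}\big)^{-1}=(s-1)^{-1/2}\Phi(1-s).
\]
Fix $0<\eta<\min(1/20,(1-\Theta)/2)$. Then $\Phi$ is holomorphic and non-zero in $|z|\le2\eta$, and positive on the real segment.

Let $h_z(m):=m\ell(m)^{z-1}$, and let $g_z$ be $\iota$ times the function \eqref{g} attached to $h_z$. Define $u_z$, $U_z$, $S_z$ and $E_z$ from $g_z$ as in Section \ref{defs}. The multiples of $m$ contribute $\ell(m)^{-s}\F(s)$ to $\F(s)$. By M\"obius inversion, the Dirichlet series associated with $\E(\cdot\,;q)$ is therefore $\F(s)g_{1-s}(q)$. Also $g_{1-s}(q)\ll q^{-1+\eps}$ for $\sigma\ge3/4$. Perron's formula, with a Hankel contour around $[1-\eta,1]$, gives for $1\le y\le x$
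\begin{equation}\label{mix}
\E(y;q)=\frac1\pi\int_0^\eta z^{-1/2}\Phi(z)g_z(q)\frac{y^{1-z}}{1-z}\,dz+O\big(q^{-1+\eps}x^{1-\eta+\eps}\big).
\end{equation}
Substituting in \eqref{Sigma}, we find for some $c_2>0$ that
\[
\Sigma=\frac1\pi\int_0^\eta z^{-1/2}\Phi(z)\int_0^xy^{-z}\big(2S_z(\sqrt y)-S_z(y/Q)-S_z(Q)\big)dy\,dz+O(x^{1-c_2}).
\]
The logarithmic and constant terms cancel, so we may replace $S_z$ by $E_z$.

Since $u_z(d)\ll d^{\eta-1+\eps}$, the proof of Lemma \ref{mellin} gives $E_z(y)\ll y^{-1/2}$, and it gives the transform of $E_z$ for $\eta<\sigma<1$. The terms $E_z(\sqrt y)$ and $E_z(Q)$ thus contribute $O(x^{3/4})$. We apply Mellin inversion to the remaining term. If $c$ is small, we obtain, with $s=z+w$,
\[
\frac\Sigma Q=\frac1\pi\int_0^\eta z^{-1/2}Q^{-z}I(z)\,dz+O(x^{-c}),\qquad I(z):=\frac{\Phi(z)}{2\pi i}\int_{(1/2)}\frac{\zeta(s)U_z(s)}{w(1-s)}M^wdw.
\]

\textbf{The arcsine law.} By \eqref{Up}, we have $U_z(s)=\zeta(1+s)\F(1+w)^{-1}P(z,w)$, where $P(z,w)$ is an Euler product which is holomorphic and bounded for $|z|\le1/10$ and $\Re w\ge-1/10$. Each of the $\omega$ primes in the definition of $\Lambda_a$ has $h_z(p^f)=h_z(p^{f+1})/p$, so its factor is divisible by $1-p^{-s}$. After division by $s$, its value at $z=w=0$ is $\frac{f+1}2\log p$. At that point the factor at $2$ equals $2$, and all other factors equal $1$. As $\zeta(0)=-1/2$, for $|w|\le2\eta$ we get
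\[
\frac{\Phi(z)\zeta(s)U_z(s)}{w(1-s)}=(z+w)^{\omega-1}w^{-1/2}\big(-\Lambda_a+O(z+|w|)\big).
\]

Move the contour to the half-lines $\Re w=-\eta$, $|\Im w|\ge\eta$, joined by segments of the rays $\arg w=\pm3\pi/4$ and by the arc $|w|=1/V$, $|\arg w|\le3\pi/4$. The half-lines contribute $O(M^{-\eta})$, by the convexity bound and the bound for $\F^{-1}$. On the rest of the contour $|z+w|\asymp z+|w|$. Hence
\[
I(z)=-\Lambda_aJ_\omega(z)+O\big(V^{-1/2}(z+1/V)^\omega\big),\qquad J_\omega(z):=\frac1{2\pi i}\int(z+w)^{\omega-1}w^{-1/2}e^{wV}dw,
\]
where the rays are now extended to infinity. The error term contributes $O(X^{-1/2}V^{-1/2-\omega})$ to $\Sigma/Q$. Since $J_\omega(z)\ll(1+z)^\omega V^{1/2}$, we may extend the integral of the main term to all $z>0$, at a cost of $O(Q^{-\eta/2})$.

Now $Q^{-z}=e^{-zX}e^{zV}$, and
\[
e^{zV}J_\omega(z)=\frac{\partial^\omega}{\partial V^\omega}\big(e^{zV}J_0(z)\big),\qquad e^{zV}J_0(z)=\frac1{\sqrt\pi}\int_0^Ve^{zv}v^{-1/2}dv.
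\]
Differentiating with $X$ held fixed, we conclude that
\[
\frac1\pi\int_0^\infty z^{-1/2}Q^{-z}J_\omega(z)\,dz=\frac{\partial^\omega}{\partial V^\omega}\,\frac1\pi\int_0^V\frac{dv}{\sqrt{v(X-v)}}=\frac2\pi\frac{\partial^\omega}{\partial V^\omega}\arcsin\sqrt{\frac VX}.\qedhere
\]
\end{proof}

\begin{rem}
Take $a=1$. Then $g_z(q)\le g_0(q)$ for all $q$, and $g_0(q)-g_z(q)\gg zg_0(q)$ for even $q$. By \eqref{mix},
\[
\sum_{q\le Q}\big(g_0(q)\A(x)-\E(x;q)\big)\gg xX^{-3/2}\log Q\gg\A(x).
\]
So with the approximation $g_0(q)\A(x)$ in place of $\E(x;q)$, the full sum has size $\gg\A(x)$, which is larger than the bias. This is why Theorem \ref{ex2} is stated in terms of $\E$.
\end{rem}

\end{document}
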